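# Short proofs for entropic covariance models

Claude

*Autonomous unpublished manuscript*

**Abstract.** An entropic covariance model places linear restrictions on $\nabla F(\Sigma)$, where $F$ is a strictly convex function of the covariance matrix. We give a short, self-contained proof of Zwiernik's mixed parametrization theorem for these models. It uses no convex conjugates, subdifferentials or duality theorems, and its central step is one chain of inequalities. The existence criterion for the Bregman estimator follows. We also give a short proof of the Gaussian finite sample bound for this estimator, and remove the logarithm of the model dimension from the rate.

## 1. Introduction

Many models for a covariance matrix $\Sigma$ confine some transformation of $\Sigma$ to a linear space. Standard choices are the identity (Anderson, 1973), the inverse (Dempster, 1972) and the matrix logarithm (Chiu, Leonard and Tsui, 1996). Zwiernik (2025), cited below as [Z], treats them together by writing the transformation as the gradient of a convex function $F$.

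That paper has two principal results. The *mixed parametrization theorem* [Z, Theorem 5.4], which we regard as the main one, says that some entries of $\Sigma$ and the remaining entries of $\nabla F(\Sigma)$ can be prescribed independently and determine $\Sigma$. It contains the parametrization of correlation matrices of Archakov and Hansen (2021). The *finite sample theorem* [Z, Theorem 4.6] bounds the error of the associated estimator for Gaussian data.

**Main goals of this paper:** We prove the following directly from the definitions:

1. the mixed parametrization theorem in full generality, together with the existence criterion [Z, Theorem 3.12] on which its original proof depends;
2. the finite sample theorem, with its factor $2d$ replaced by $2$, where $d$ is the model dimension.

**Earlier work on mixed parametrizations:** The prototype is Theorem 5.34 of Barndorff-Nielsen (1978). The proof in [Z] minimizes over $L=\nabla F(\Sigma)$. It needs the theorem that the conjugate of a Legendre function is Legendre (Rockafellar, 1970, Theorem 26.5), a dual criterion for bounded level sets, and optimality conditions for the conjugate problem.

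The closest earlier argument, and the shortest general one that we know, is the existence proof for Bregman projections in Bauschke and Borwein (1997, Theorem 3.12); see also Bhatia, Gaubert and Jain (2019, Appendix A). We owe to it the plan of minimizing over $\Sigma$. That argument imports two facts. The first is coercivity of the Bregman divergence, obtained through conjugacy. The second is that an essentially smooth function has inward slope $-\infty$ at the boundary, which is Lemma 26.2 of Rockafellar (1970) and rests there on the theory of subdifferentials.

We obtain coercivity from the one-line Lemma 2.1. We bypass the second fact by showing, in (3.1), that minimality itself bounds the whole gradient along a segment. Both estimates are of a familiar kind in convex analysis. Our contribution is to observe that they suffice for the entire proof. Direct proofs for correlation matrices under logarithmic and power transformations appear in Archakov and Hansen (2026a,b), but they concern those particular transformations.

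**Earlier work on the finite sample bound:** The proof in [Z] studies the image of a ball under the gradient of the loss, passes to the maximum norm, and combines a union bound with the calculus of sub-exponential variables. We use Lemma 2.1, one Gaussian integral and Jensen's inequality. The devices are classical. Localizing a convex minimizer by a sphere is used by Hjort and Pollard (1993), and the series bound for a Gaussian quadratic form by Laurent and Massart (2000). Pinelis (1994) works with the hyperbolic cosine of a norm, and Liu, Power and Chen (2025) avoid union bounds by averaging moment generating functions.

Section 2 fixes notation. Section 3 proves the mixed parametrization theorem. Section 4 treats the Bregman estimator, with the finite sample proof given in Appendix A. Section 5 discusses the scope of the arguments.

## 2. Preliminaries and definitions

Write $\mathbb S^m$ for the symmetric $m\times m$ matrices, with inner product $\langle X,Y\rangle=\operatorname{tr}(XY)$ and norm $\|\cdot\|_F$. The open cone of positive definite matrices is $\mathbb S^m_+$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the operator norm of a matrix.

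### 2.1. Convex functions on $\mathbb S^m$

As in [Z], the class $\mathcal E^m$ consists of the lower semicontinuous convex functions $F:\mathbb S^m\to\mathbb R\cup\{+\infty\}$ that are finite, strictly convex and continuously differentiable on $\mathbb S^m_+$, and equal $+\infty$ outside its closure. We put $\mathbb L^m_+=\nabla F(\mathbb S^m_+)$. We call $F$ *essentially smooth* if $\|\nabla F(\Sigma_k)\|_F\to\infty$ whenever $\Sigma_k\in\mathbb S^m_+$ converges to a singular matrix.

For $T\in\mathbb S^m_+$ and $\Sigma\in\mathbb S^m$, the Bregman divergence is
$$
D_F(\Sigma,T)=F(\Sigma)-F(T)-\langle\nabla F(T),\Sigma-T\rangle .
$$
It is nonnegative because a convex function lies above its tangent planes. By strict convexity it is positive for $\Sigma\in\mathbb S^m_+\setminus\{T\}$.

### 2.2. A growth lemma

The following standard observation is used for both main results.

**Lemma 2.1.** *Let $G$ be a convex function on a Euclidean space, with values in $\mathbb R\cup\{+\infty\}$. Suppose that $G(x_0)=0$ and that $G\ge c$ on the sphere of radius $r>0$ about $x_0$. Then $G(x)\ge (c/r)\|x-x_0\|$ whenever $\|x-x_0\|\ge r$.*

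*Proof.* With $t=r/\|x-x_0\|$ we have $c\le G((1-t)x_0+tx)\le t\,G(x)$. ∎

## 3. Mixed parametrization

### 3.1. The main theorem

Fix a linear subspace $\mathcal V\subseteq\mathbb S^m$. Let $X_A$ and $X_B$ be the orthogonal projections of a matrix $X$ onto $\mathcal V$ and $\mathcal V^\perp$, and use the same subscripts for projections of sets. If $\mathcal V$ consists of the matrices supported on a given set of entries, this is the split of a matrix into two groups of entries.

**Theorem 3.1** ([Z, Theorem 5.4]). *If $F\in\mathcal E^m$ is essentially smooth, then*
$$
\Sigma\longmapsto\big(\Sigma_A,\ \nabla F(\Sigma)_B\big)
$$
*is a bijection from $\mathbb S^m_+$ onto $(\mathbb S^m_+)_A\times(\mathbb L^m_+)_B$.*

*Proof.* If $\Sigma$ and $\Sigma'$ have the same image, then $\Sigma-\Sigma'\in\mathcal V^\perp$ and $\nabla F(\Sigma)-\nabla F(\Sigma')\in\mathcal V$. Hence
$$
D_F(\Sigma,\Sigma')+D_F(\Sigma',\Sigma)=\langle\nabla F(\Sigma)-\nabla F(\Sigma'),\Sigma-\Sigma'\rangle=0,
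$$
and so $\Sigma=\Sigma'$.

For surjectivity, take $S,T\in\mathbb S^m_+$. We seek a preimage of $(S_A,\nabla F(T)_B)$. Put $G=D_F(\cdot,T)\ge0$, and choose $r>0$ so that the closed balls of radius $r$ about $S$ and $T$ lie in $\mathbb S^m_+$.

The function $G$ vanishes at $T$ and has a positive minimum on the sphere of radius $r$ about $T$. By Lemma 2.1, it tends to infinity at infinity. Being lower semicontinuous, it attains its minimum over the affine space $S+\mathcal V^\perp$ at some $\widehat\Sigma$. This matrix is positive semidefinite because $G(\widehat\Sigma)\le G(S)<\infty$.

For $0<t<1$, the matrix $\Sigma_t=(1-t)\widehat\Sigma+tS$ is positive definite and lies in the same affine space, so $G(\Sigma_t)\ge G(\widehat\Sigma)\ge0$. For $\|U\|_F\le r$, the tangent inequality and convexity now give
$$
\begin{aligned}
t\langle\nabla G(\Sigma_t),U\rangle
&\le G(\Sigma_t+tU)-G(\Sigma_t)\\
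&\le(1-t)G(\widehat\Sigma)+t\,G(S+U)-G(\widehat\Sigma)\ \le\ t\,G(S+U).
\end{aligned}\tag{3.1}
$$
Divide by $t$ and maximize over $U$. Since $G$ is bounded on the ball about $S$, the gradient $\nabla G(\Sigma_t)=\nabla F(\Sigma_t)-\nabla F(T)$ is bounded uniformly in $t$. But $\Sigma_t\to\widehat\Sigma$ as $t\to0$, so essential smoothness forces $\widehat\Sigma\in\mathbb S^m_+$.

Thus $G$ is differentiable at $\widehat\Sigma$, and its derivative along $\mathcal V^\perp$ vanishes there. This says that $\nabla F(\widehat\Sigma)_B=\nabla F(T)_B$, while $\widehat\Sigma_A=S_A$ by construction. ∎

### 3.2. Correlation matrices

**Example 3.2.** Let $\mathcal V$ be the diagonal matrices and take $S=I_m$.

For $F(\Sigma)=\operatorname{tr}(\Sigma\log\Sigma-\Sigma)$ we have $\nabla F(\Sigma)=\log\Sigma$ and $\mathbb L^m_+=\mathbb S^m$. So any choice of off-diagonal entries of $\log R$ determines exactly one positive definite correlation matrix $R$. This is the theorem of Archakov and Hansen (2021).

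For $F(\Sigma)=-\log\det\Sigma$ we have $\nabla F(\Sigma)=-\Sigma^{-1}$. Any off-diagonal entries can be completed to a negative definite matrix, so the same conclusion holds for $R^{-1}$, as noted in [Z].

## 4. The Bregman estimator

Let $\mathcal L\subseteq\mathbb S^m$ be an affine space that meets $\mathbb L^m_+$, and let $S_n=\frac1n\sum_{i=1}^nX_iX_i^\top$. The *Bregman estimator* maximizes
$$
g_n(L)=\langle L,S_n\rangle-F^*(L)\quad\text{over }L\in\mathcal L\cap\mathbb L^m_+,
\qquad\text{where}\quad F^*(L)=\sup_\Sigma\{\langle L,\Sigma\rangle-F(\Sigma)\}.
$$
The function $F^*$ is convex, being a supremum of affine functions. For $\Sigma\in\mathbb S^m_+$, the inequality $D_F(\cdot,\Sigma)\ge0$ shows that the supremum defining $F^*(\nabla F(\Sigma))$ is attained at $\Sigma$. Therefore
$$
F^*(L)\ge F^*(\nabla F(\Sigma))+\langle L-\nabla F(\Sigma),\Sigma\rangle\qquad\text{for all }L\in\mathbb S^m.\tag{4.1}
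$$
We need nothing else about $F^*$.

### 4.1. Existence

Here $\mathcal V$ is the linear space parallel to $\mathcal L$. The projections onto $\mathcal L$ and $\mathcal V$ differ by a constant, so the criterion below is the one in [Z].

**Theorem 4.1** ([Z, Theorem 3.12]). *Let $F\in\mathcal E^m$ be essentially smooth. The Bregman estimator exists if and only if $(S_n)_A\in(\mathbb S^m_+)_A$, and it is then unique.*

*Proof.* Rewrite (4.1) as
$$
g_n(L)-g_n(\nabla F(\Sigma))\le\langle L-\nabla F(\Sigma),S_n-\Sigma\rangle.\tag{4.2}
$$
If $(S_n)_A\in(\mathbb S^m_+)_A$, Theorem 3.1 gives $\Sigma\in\mathbb S^m_+$ with $\Sigma_A=(S_n)_A$ and $\nabla F(\Sigma)\in\mathcal L$. The right side of (4.2) then vanishes for every $L\in\mathcal L$, so $\nabla F(\Sigma)$ is a maximizer.

Conversely, let $\nabla F(T)$ be a maximizer, and suppose that $H=(S_n-T)_A\neq0$. Take a closed ball in $\mathbb S^m_+$ with centre $T$ and radius $r<\|H\|_F$. For small $\tau>0$, the function $\Sigma\mapsto D_F(\Sigma,T)-\tau\langle H,\Sigma-T\rangle$ is positive on the boundary of this ball and zero at $T$. It therefore has an interior minimizer $\Sigma$, at which $\nabla F(\Sigma)=\nabla F(T)+\tau H\in\mathcal L\cap\mathbb L^m_+$. Optimality of $\nabla F(T)$ and (4.2) give
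$$
0\le-\tau\langle H,S_n-\Sigma\rangle=\tau\big(\langle H,\Sigma-T\rangle-\|H\|_F^2\big)\le\tau\|H\|_F\,(r-\|H\|_F)<0,
$$
a contradiction. Hence $T_A=(S_n)_A$. The injectivity in Theorem 3.1 shows that $T$ is unique. ∎

### 4.2. Finite sample bounds

Now let $\mathcal L$ be a linear space with orthonormal basis $A_1,\dots,A_d$, and write $L(\theta)=\sum_k\theta_kA_k$. Suppose that $\Sigma_0\in\mathbb S^m_+$ satisfies $\nabla F(\Sigma_0)=L(\theta_0)$. The centred population loss is
$$
\overline M(\omega)=F^*(L(\theta_0+\omega))-F^*(L(\theta_0))-\langle\Sigma_0,L(\omega)\rangle .
$$
It is convex, vanishes at $0$, and is nonnegative by (4.1).

Let $L(\widehat\theta_n)$ be the Bregman estimator. Its existence is assumed in [Z] at this point. Without that assumption, the bounds below hold for the event that it exists and has error greater than $\epsilon$.

**Theorem 4.2.** *Let $F\in\mathcal E^m$, and let $X_1,\dots,X_n$ be independent $N(0,\Sigma_0)$ vectors. Suppose that $\epsilon,\mu>0$ are such that $\overline M(\omega)-\frac\mu2\|\omega\|^2$ is convex on $\{\|\omega\|\le\epsilon\}$, and put*
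$$
u=\frac{\mu\epsilon}{2\sqrt d\,\|\Sigma_0\|}.
$$
*Then*
$$
\mathbb P\big(\|\widehat\theta_n-\theta_0\|>\epsilon\big)\ \le\ 2e^{-\frac n2(u-\log(1+u))}\ \le\ 2e^{-\frac n8\min(u^2,u)}.\tag{4.3}
$$
*In particular, if $\delta\in(0,1)$, $n\ge8\log(2/\delta)$, and the convexity assumption holds with*
$$
\epsilon=\frac{4\|\Sigma_0\|}{\mu}\sqrt{\frac{2d}{n}\log\frac2\delta},
$$
*then the probability in (4.3) is at most $\delta$.*

The proof is in Appendix A. Written out, the last bound in (4.3) is
$$
2\exp\Big\{-\frac{\mu^2\epsilon^2n}{32d\|\Sigma_0\|^2}\Big\}\quad\text{if }\epsilon\le\frac{2\|\Sigma_0\|\sqrt d}{\mu},
\qquad
2\exp\Big\{-\frac{\mu\epsilon n}{16\sqrt d\,\|\Sigma_0\|}\Big\}\quad\text{otherwise}.
$$
These are the bounds of [Z, Theorem 4.6] with $2$ in place of $2d$. The confidence statement there follows on replacing $\delta$ by $\delta/d$. As in the proof in [Z], the constant $\mu$ must be valid on the ball whose radius is being asserted.

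**Remark 4.3.** The arXiv version of [Z] prints the threshold between the two cases with $\|\Sigma_0\|^2$ in place of $\|\Sigma_0\|$. This is a misprint. The proof there uses the threshold above, and Example A.1 shows that the printed version is false.

## 5. Discussion

*General domains.* The proof of Theorem 3.1 uses only one property of the cone beyond openness and convexity: the open segment from a point of its closure to an interior point lies in the interior. Every open convex set has this property. The same proof therefore covers every Legendre function on a Euclidean space, including the cumulant functions of minimal steep exponential families.

*Other estimators and distributions.* The proof of Theorem 4.2 uses only that $\widehat\theta_n$ fits at least as well as $\theta_0$. It therefore also covers approximate maximizers with this property, and maximizers under further constraints that $\theta_0$ satisfies. Gaussianity enters only through the bound (A.2).

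## Appendix A. Proofs from Section 4.2

*Proof of Theorem 4.2.* Define $\Delta\in\mathbb R^d$ by $\Delta_k=\langle S_n-\Sigma_0,A_k\rangle$, so that
$$
g_n(L(\theta_0+\omega))-g_n(L(\theta_0))=\langle\Delta,\omega\rangle-\overline M(\omega).
$$
For $\|\omega\|=\epsilon$ and $0<t<1$, the convexity assumption gives
$$
0\le\overline M(t\omega)\le t\,\overline M(\omega)-\tfrac\mu2t(1-t)\epsilon^2.
$$
Dividing by $t$ and letting $t\to0$ shows that $\overline M(\omega)\ge\mu\epsilon^2/2$. If $\widehat\omega=\widehat\theta_n-\theta_0$ has norm greater than $\epsilon$, then Lemma 2.1 and optimality yield
$$
\tfrac{\mu\epsilon}2\|\widehat\omega\|\le\overline M(\widehat\omega)\le\langle\Delta,\widehat\omega\rangle\le\|\Delta\|\,\|\widehat\omega\|.\tag{A.1}
$$
Put $Y=n\Delta/(2\|\Sigma_0\|)$. By (A.1), it suffices to bound the probability that $\|Y\|/\sqrt d\ge nu/2$.

Fix $k$ and a sign, and let $C=\pm\Sigma_0^{1/2}A_k\Sigma_0^{1/2}/\|\Sigma_0\|$. Then $\|C\|_F\le1$, so $\operatorname{tr}(C^j)\le1$ for all $j\ge2$. Moreover, $\pm Y_k=\frac12\sum_{i=1}^n(Z_i^\top CZ_i-\operatorname{tr}C)$, where the $Z_i=\Sigma_0^{-1/2}X_i$ are independent standard Gaussian vectors. For $0<s<1$, the Gaussian integral $\mathbb E\,e^{sZ_1^\top CZ_1/2}=\det(I_m-sC)^{-1/2}$ gives
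$$
\log\mathbb E\,e^{\pm sY_k}=\frac n2\sum_{j\ge2}\frac{s^j\operatorname{tr}(C^j)}{j}\le-\frac n2\big(s+\log(1-s)\big).\tag{A.2}
$$
The function $y\mapsto\cosh(s\sqrt y)$ is convex on $[0,\infty)$, because its power series has nonnegative coefficients. Hence
$$
\cosh\big(s\|Y\|/\sqrt d\big)\le\frac1d\sum_{k=1}^d\cosh(sY_k).
$$
Markov's inequality, (A.2) and $\cosh x\ge e^x/2$ now give
$$
\mathbb P\big(\|Y\|/\sqrt d\ge nu/2\big)\le2\exp\Big\{-\frac n2\big(su+s+\log(1-s)\big)\Big\}.
$$
The choice $s=u/(1+u)$ proves the first inequality in (4.3). The second follows from
$$
u-\log(1+u)=\int_0^u\frac{x}{1+x}\,dx\ge\frac{u^2}{2(1+u)}\ge\frac{\min(u^2,u)}4 .
$$
For the final assertion, the stated $\epsilon$ gives $u^2=8\log(2/\delta)/n\le1$. ∎

**Example A.1.** Take $m=2$, $d=n=1$, $F(\Sigma)=-\log\det\Sigma+\frac12\operatorname{tr}(\Sigma^2)$ and $A_1=\operatorname{diag}(1,-1)/\sqrt2$. For $\Sigma=\operatorname{diag}(a,1/a)$ with $a>0$, we have $\nabla F(\Sigma)=\theta A_1$, where $\theta=\sqrt2(a-1/a)$ ranges over $\mathbb R$. It follows that $F^*(\theta A_1)=\theta^2/4-1$. Thus $\mu=1/2$ is valid on every ball, and $\widehat\theta_1-\theta_0=2\Delta_1$.

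Let $\Sigma_0=\operatorname{diag}(a,1/a)$ with $a>1$, and let $\epsilon=4a^2$, which is the printed threshold. The printed bound is then $2e^{-a^2/8}$. However, for independent standard normal variables $\xi,\eta$,
$$
\widehat\theta_1-\theta_0=\sqrt2\,\big(a(\xi^2-1)-(\eta^2-1)/a\big).
$$
This exceeds $\epsilon$ whenever $\eta^2\le1$ and $\xi^2>1+2\sqrt2\,a$. That event has probability $e^{-\sqrt2a+o(a)}$, which is larger than the printed bound for large $a$.

## References

Anderson, T. W. (1973). Asymptotically efficient estimation of covariance matrices with linear structure. *Ann. Statist.* **1**, 135–141.

Archakov, I. and Hansen, P. R. (2021). A new parametrization of correlation matrices. *Econometrica* **89**, 1699–1715.

Archakov, I. and Hansen, P. R. (2026a). Fast inversion of the generalized Fisher transformation of correlation matrices. arXiv:2609.19028.

Archakov, I. and Hansen, P. R. (2026b). Box–Cox transformations of correlation matrices. arXiv:2611.09790.

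Barndorff-Nielsen, O. (1978). *Information and Exponential Families in Statistical Theory*. Wiley.

Bauschke, H. H. and Borwein, J. M. (1997). Legendre functions and the method of random Bregman projections. *J. Convex Anal.* **4**, 27–67.

Bhatia, R., Gaubert, S. and Jain, T. (2019). Matrix versions of the Hellinger distance. arXiv:1901.01378.

Chiu, T. Y. M., Leonard, T. and Tsui, K.-W. (1996). The matrix-logarithmic covariance model. *J. Amer. Statist. Assoc.* **91**, 198–210.

Dempster, A. P. (1972). Covariance selection. *Biometrics* **28**, 157–175.

Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. Technical report; arXiv:1107.3806.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* **28**, 1302–1338.

Liu, Z., Power, S. and Chen, Y. (2025). A new proof of sub-Gaussian norm concentration inequality. arXiv:2503.14347.

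Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* **22**, 1679–1706.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

[Z] Zwiernik, P. (2025). Entropic covariance models. *Ann. Statist.*; arXiv:2306.03590. Theorem numbers refer to the arXiv version.
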